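\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{\bf The minimum trace norm of $(0,1)$-matrices and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(0,1)$-matrix with $m$ ones has trace norm at least $\sqrt m$, with equality only in rank one.
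In 2017, Nikiforov and Agudelo asked for the minimum trace norm $\psi_n(m)$ of such a matrix of size $n\times n$.
They found it for $m\le 3n$, and in part for $m\le 4n$.

We solve this problem for all $n$ and $m$. We prove that $\psi_n(m)^2=m+2\sqrt{g}$,
where $g$ is the least value of $bj(a-j)$ over all divisions $m=ab+j$ with $m/n\le a\le n$ and $0\le j<a$.
We also determine all extremal matrices, square or rectangular.
For adjacency matrices, we identify the graphs of minimum energy with $n$ vertices and $m$ edges for almost all $m\le n^2/4$.
Apart from isolated vertices, they are complete bipartite graphs with a star added to the smaller part.
This description fails for $\Omega(n^2/\log n)$ values of $m$.
\end{abstract}

\section{Introduction}\label{sec-1}

The trace norm $\|M\|_*$ of a matrix $M$ is the sum of its singular values.
For the adjacency matrix of a graph $G$, it is the energy $\E(G)$ introduced by Gutman~\cite{Gut}.
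The maximum energy of graphs of given order was studied by Koolen and Moulton~\cite{KM},
and Nikiforov's survey~\cite{Nik} places this and many related questions in the setting of matrices.
Recent lower bounds on the energy involve the independence number~\cite{KP} and the rank~\cite{Moj}.

The basic lower bound in terms of size is $\|M\|_*\ge\sqrt m$ for a $(0,1)$-matrix with $m$ ones.
Equality holds exactly when the ones fill a submatrix.
Once the dimensions of $M$ are prescribed, this requires a suitable factorization of $m$, which usually does not exist.
Let $\psi_n(m)$ be the minimum trace norm of an $n\times n$ $(0,1)$-matrix with $m$ ones.

\begin{prob}[Nikiforov and Agudelo~\cite{NA}]\label{prob-1}
Determine $\psi_n(m)$ for all $n\ge2$ and $1\le m\le n^2$.
\end{prob}

Nikiforov and Agudelo solved Problem~\ref{prob-1} for $m\le3n$.
For $3n<m\le4n$, they gave an upper bound and showed that its equality cases correspond to certain triples of primes.
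Their structure theorem applies to matrices with $\|M\|_*<\sqrt{m-1}+1$.
For general $m$, they proved that $\psi_n(m)\le\sqrt m+\frac12\sqrt{\lceil m/n\rceil}$.

For an integer $a$ with $1\le a\le m$, write
\begin{equation}\label{eq-div}
m=ab+j,\qquad 0\le j<a,\qquad\text{and put}\qquad g(a)=bj(a-j).
\end{equation}
Let $R_{m,a}$ be the matrix with $a$ rows that consists of $b$ all-ones columns and, if $j>0$, one more column with $j$ ones.
The same shape occurs in the work of Bhattacharya, Friedland and Peled~\cite{BFP} on the largest singular value.
Call $a$ \emph{admissible} for the size $p\times q$ if $R_{m,a}$ or its transpose fits into a $p\times q$ matrix,
that is, if $m/q\le a\le p$ or $m/p\le a\le q$.
Two matrices are \emph{equivalent} if they agree up to transposition, permutations of rows and columns, and zero rows and columns.
Our main result is the following.

\begin{thm}\label{thm-1}
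Let $1\le m\le pq$, and let $g^*$ be the minimum of $g(a)$ over all admissible $a$.
Then every $p\times q$ $(0,1)$-matrix $M$ with $m$ ones satisfies
\[
\|M\|_*\ge\sqrt{m+2\sqrt{g^*}}.
\]
Equality holds if and only if $M$ is equivalent to $R_{m,a}$ for an admissible $a$ with $g(a)=g^*$.
\end{thm}

The square case solves Problem~\ref{prob-1}, and it also gives the order of $\psi_n(m)-\sqrt m$.

\begin{cor}\label{cor-1}
Let $n<m\le n^2$, and let $\Delta$ be the distance from $m$ to the set $\{ab: 1\le a,b\le n\}$. Then
\[
\psi_n(m)=\min_{m/n\le a\le n}\sqrt{m+2\sqrt{g(a)}}
\qquad\text{and}\qquad
\tfrac25\sqrt\Delta\le\psi_n(m)-\sqrt m\le\sqrt\Delta .
\]
\end{cor}

For $m\le n$ we trivially have $\psi_n(m)=\sqrt m$.
Thus each value $\psi_n(m)$ is found by at most $n$ divisions with remainder.
The formula does not decide how often a given $a$ is optimal; as shown in~\cite{NA}, that question includes open problems on primes.

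We next consider arbitrary graphs with $n$ vertices and $m\le n^2/4$ edges.
Caporossi, Cvetkovi\'c, Gutman and Hansen~\cite{CCGH} proved that $\E(G)\ge2\sqrt m$,
with equality only for a complete bipartite graph together with isolated vertices.
With the notation \eqref{eq-div}, let $H_{m,a}$ be obtained from $K_{a,b}$ by adding a star with $j$ edges inside the part of size $a$.
As we recall, these graphs were proposed in~\cite{CCGH}, after computer experiments, as the minimizers in the remaining cases.
We have not checked the wording of that proposal, and nothing below depends on it.
Let
\[
\PP_n=\{AB: A,B\ge1,\ A+B\le n\},
\]
and let $d=d(n,m)$ be the distance from $m$ to $\PP_n$.

\begin{thm}\label{thm-2}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[\rm(i)] For all but $O(n^2/(\log n)^{0.08})$ integers $m\le n^2/4$,
every graph of minimum energy with $n$ vertices and $m$ edges is, apart from isolated vertices, a graph $H_{m,a}$ with $a\le\sqrt m$.
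Its energy is $2\sqrt m+2\sqrt d+o(1)$.
\item[\rm(ii)] For $\Omega(n^2/\log n)$ integers $m\le n^2/4$,
some complete tripartite graph with $m$ edges and at most $n$ vertices has smaller energy than every $H_{m,a}$ with at most $n$ vertices.
\end{enumerate}
\end{thm}

We do not determine the extremal graphs for the exceptional values of $m$.

Theorem~\ref{thm-1} is proved by maximizing the fourth moment of the singular values.
For Theorem~\ref{thm-2}, we bound the intermediate eigenvalues through an identity involving the number of triangles,
and then exclude small induced subgraphs by interlacing.
This technique was used for triangle counting by Ning and Zhai~\cite{NZ} and by Zhang and Zhai~\cite{ZZ},
and forbidden submatrices play a similar role in~\cite{NA}.


\section{Preliminary}\label{sec-2}

The lemmas of this section are needed only for Theorem~\ref{thm-2}.
We write $\Ot(F)$ for a quantity of absolute value $O(F\log^Cn)$, where $C$ is an absolute constant.
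The adjacency eigenvalues of an $n$-vertex graph are denoted by $\rho_1\ge\dots\ge\rho_n$.
The first two lemmas are standard (see~\cite{HJ}).

\begin{lem}[Cauchy interlacing]\label{lem-int}
If $H$ is a $k$-vertex induced subgraph of an $n$-vertex graph $G$, then $\rho_i(G)\ge\rho_i(H)\ge\rho_{n-k+i}(G)$ for $1\le i\le k$.
\end{lem}

\begin{lem}[Schur, Haynsworth]\label{lem-schur}
Let $M_0$ be a nonsingular principal submatrix of a real symmetric matrix $M$, and let $M/M_0$ be its Schur complement.
Then $\det M=\det M_0\det(M/M_0)$, and the inertia of $M$ is the sum of the inertias of $M_0$ and $M/M_0$.
\end{lem}

Let $G$ be a graph with $m\ge1$ edges, $t$ triangles and $k_4$ copies of $K_4$.
The adjacency matrix of a $4$-vertex graph has determinant $1$ for $2K_2$, $P_4$ and the paw (a triangle with a pendant edge).
The determinant is $-3$ for $K_4$, and $0$ otherwise.
Let $N$ be the number of $4$-sets of determinant $1$.
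Then $\kappa=N-3k_4$ is the sum of the principal minors of order four.

Let $e_i^+$ be the $i$-th elementary symmetric function of the positive eigenvalues,
and let $e_i^-$ be that of the absolute values of the negative eigenvalues. Put
\[
\mu=e_1^+=e_1^-=\tfrac12\E(G),\qquad \Phi(G)=\tfrac14(\mu^2-m)^2 .
\]
Since $\mu^2\ge m$, comparing the energies of two graphs with $m$ edges amounts to comparing their values of $\Phi$.

\begin{lem}\label{lem-id}
We have
\begin{align}
\mu^2-m&=e_2^++e_2^-,\label{eq-2}\\
2t&=\mu(e_2^--e_2^+)+e_3^+-e_3^-,\label{eq-3}\\
\kappa&=e_2^+e_2^-+e_4^++e_4^--\mu(e_3^++e_3^-),\label{eq-4}\\
N&\le e_2^+e_2^-+e_4^++e_4^-.\label{eq-5}
\end{align}
If $G$ has at most two positive and at most two negative eigenvalues, then
\begin{equation}\label{eq-6}
\Phi(G)=\kappa+t^2/\mu^2 .
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $z^2,z^3,z^4$ in $\prod_i(1+\rho_iz)$ are $-m$, $2t$ and $\kappa$.
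This product equals $\big(\sum_ie_i^+z^i\big)\big(\sum_ie_i^-(-z)^i\big)$, which gives \eqref{eq-2}--\eqref{eq-4}.

The fourth compound of the adjacency matrix is symmetric.
Its diagonal entries are the principal minors of order four, and its eigenvalues are the products of four of the $\rho_i$.
The sum of its positive diagonal entries is at most the sum of its positive eigenvalues, which is \eqref{eq-5}.

Finally, \eqref{eq-2} gives $\Phi(G)=e_2^+e_2^-+\frac14(e_2^--e_2^+)^2$. This is \eqref{eq-6} when $e_3^\pm=e_4^\pm=0$.
\end{proof}

The graph $H_{m,a}$ is a blow-up of the paw with classes of sizes $1$, $j$, $b$ and $a-1-j$.
The paw has two eigenvalues of each sign, so \eqref{eq-6} applies with $t=jb$ and $\kappa=jb(a-1-j)$.
As $jb\le m\le\mu^2$, we obtain
\begin{equation}\label{eq-H}
\Phi(H_{m,a})=jb(a-1-j)+\frac{j^2b^2}{\mu^2}\le jb(a-j)\le m\min\{j,a-j\}.
\end{equation}
The next lemma gives a finer estimate for a larger family.

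\begin{lem}\label{lem-exp}
Let $\bu,\bv,\bx,\by$ be the indicator vectors of sets $U,V,X,Y$ of sizes $A,B,\ell,s\ge1$.
Suppose that $G$ has adjacency matrix
\[
\bu\bv^T+\bv\bu^T+\varepsilon(\bx\by^T+\by\bx^T),\qquad\varepsilon\in\{1,-1\},
\]
where $U\cap V=X\cap Y$ has size $c$, and $c=0$ if $\varepsilon=1$.
Put $d=\ell s$, and let $x_1,x_2,y_1,y_2$ be the sizes of $X\cap U$, $X\cap V$, $Y\cap U$, $Y\cap V$.
If $A,B\le n$, $1/A+1/B=\Ot(1/n)$ and $d=\Ot(1)$, then $\Phi(G)=AB(d-K)+\Ot(1)$, where
\[
K=s\Big(\frac{x_1^2}A+\frac{x_2^2}B\Big)+\ell\Big(\frac{y_1^2}A+\frac{y_2^2}B\Big)+2c^2\sqrt{\frac d{AB}} .
\]
\end{lem}

\begin{proof}
The adjacency matrix is $PJP^T$, where $P=(\bu,\bv,\bx,\by)$ and $J$ has eigenvalues $1,1,-1,-1$.
Hence \eqref{eq-6} applies, $m=AB+\varepsilon d$, and
\[
\kappa=\det(P^TP)=\det\begin{pmatrix}A&c&x_1&y_1\\c&B&x_2&y_2\\x_1&x_2&\ell&c\\y_1&y_2&c&s\end{pmatrix}.
\]
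Put $\xi=x_1^2/A+x_2^2/B$, $\eta=y_1^2/A+y_2^2/B$ and $\theta=x_1y_1/A+x_2y_2/B$. All three are $\Ot(1/n)$.
The Schur complement of the leading $2\times2$ block gives
\[
\frac\kappa{AB}=(\ell-\xi)(s-\eta)-(c-\theta)^2+\Ot(n^{-2})=d-c^2-s\xi-\ell\eta+2c\theta+\Ot(n^{-2}).
\]

The matrix $L=\bu\bv^T+\bv\bu^T$ satisfies $L^2=B\bu\bu^T+A\bv\bv^T+cL$.
Expanding the trace of the cube of the adjacency matrix, we get $t=AB(c+\varepsilon\theta)+\Ot(1)$.
Since $\varepsilon c=-c$, it follows that $t^2=(AB)^2\big(c^2-2c\theta+\Ot(n^{-2})\big)$.

We now use $\mu^2=m+2\sqrt{\Phi(G)}$ twice.
By \eqref{eq-6} we have $\Phi(G)=\Ot(n^2)$, so $\mu^2=AB+\Ot(n)$.
Then \eqref{eq-6} gives $\Phi(G)=dAB+\Ot(n)$, so $\mu^2=AB+2\sqrt{dAB}+\Ot(1)$. Therefore
\[
\frac{t^2}{\mu^2AB}=c^2-2c\theta-2c^2\sqrt{\frac d{AB}}+\Ot(n^{-2}).
\]
Adding the last two displays proves the lemma.
\end{proof}

We also need two facts on the distribution of products.

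\begin{lem}[Erd\H{o}s~\cite{Erd}; see also Ford~\cite{Ford}]\label{lem-table}
The set $\{ab:1\le a,b\le n\}$ has $O(n^2/(\log n)^{0.08})$ elements.
\end{lem}

\begin{lem}\label{lem-sieve}
Let $(\log n)^{-1/2}\le\tau\le\frac14$, and let $h\le\sqrt n$ be a positive integer.
The number of positive integers $m\le(\frac14-\tau^2)n^2$ with $[m,m+h)\cap\PP_n=\emptyset$ is $O\big(n^2\log n/(\tau h)\big)$.
\end{lem}

\begin{proof}
Let $p$ be a prime in $[(\frac12-\tau)n,\frac n2]$.
Since $m\le p(n-p)$, the number $p\lceil m/p\rceil$ lies in $\PP_n$.
So the integers in question avoid $h$ residue classes modulo $p$.
By the large sieve~\cite[Theorem 7.14]{IK}, a set of integers in $[1,T]$ that avoids $\omega(p)<p$ classes modulo each prime $p\le Q$
has at most $(T+Q^2)\big/\sum_{p\le Q}\frac{\omega(p)}{p-\omega(p)}$ elements.
By the prime number theorem with its classical error term, our interval contains $\Omega(\tau n/\log n)$ primes.
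Hence the sum is $\Omega(\tau h/\log n)$, and the lemma follows.
\end{proof}


\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

Let $M$ be a $(0,1)$-matrix with $m$ ones and singular values $\sigma_1,\sigma_2,\dots$. Then $\sum_i\sigma_i^2=m$. Define
\[
W(M)=\sum_i\sigma_i^4,\qquad f(M)=\sum_{i<k}\sigma_i^2\sigma_k^2=\tfrac12\big(m^2-W(M)\big).
\]
We have
\begin{equation}\label{eq-f}
\|M\|_*^2=m+2\sum_{i<k}\sigma_i\sigma_k\ge m+2\sqrt{f(M)},
\end{equation}
with equality when $M$ has rank at most two.
By the Cauchy--Binet formula, $f(M)$ counts the nonsingular $2\times2$ submatrices of $M$.
In particular, $f(R_{m,a})=g(a)$, and $R_{m,a}$ attains equality in \eqref{eq-f}.

Let $M^*$ be any $p\times q$ $(0,1)$-matrix with $m$ ones that minimizes $f$, or equivalently maximizes $W$.
It is enough to prove that $M^*$ is equivalent to some $R_{m,a}$.
Indeed, such an $a$ is admissible, so the minimum of $f$ is $g^*$.
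The bound and its equality cases then follow from \eqref{eq-f}.

A \emph{step matrix} has column sums $c_1\ge c_2\ge\cdots$, and the ones of each column are at its top.
We begin with a standard compression (compare~\cite{BH,BFP}).

\begin{claim}\label{clm-3.1}
After permuting rows and columns, $M^*$ is a step matrix.
\end{claim}

\begin{proof}
The number $W(M)$ is the sum of the squares of the entries of $M^TM$.
Suppose that two rows of $M^*$ have supports $X$ and $Y$, neither of which contains the other.
Replace them by rows with supports $X\cup Y$ and $X\cap Y$.
The entries of $M^TM$ with one index in $X\setminus Y$ and the other in $Y\setminus X$ increase by one, and no other entry changes.
So $W$ increases, a contradiction.
Hence the supports of the rows form a chain.
\end{proof}

For a step matrix, the entries of $M^TM$ are $\min\{c_k,c_l\}$. Hence
\begin{equation}\label{eq-W}
W(M)=\sum_k(2k-1)c_k^2=\sum_{(i,k):\,M_{ik}=1}(2i-1)(2k-1).
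\end{equation}
Let $c_k$ denote the column sums of $M^*$. Choose $b$ so that $bc_b$ is maximum, and put $a=c_b$.
Thus the top left $a\times b$ block is a largest all-ones submatrix, and
\begin{equation}\label{eq-area}
kc_k\le ab\qquad\text{for every }k.
\end{equation}

\begin{claim}\label{clm-3.2}
$M^*$ has at most $b+1$ nonzero columns and at most $a+1$ nonzero rows.
\end{claim}

\begin{proof}
By transposition, it is enough to treat the columns.
Put $c=c_{b+1}$ and $T=\sum_{k\ge b+2}c_k$, and suppose that $T>0$.
By \eqref{eq-area}, we have $0<c<a$.

Assume first that $T<a-c$. Move all these $T$ ones to column $b+1$. The result is a step matrix.
Let $Z=\sum_{b<l<k}c_lc_k$, which is positive.
In \eqref{eq-W}, column $b+1$ gains
\[
(2b+1)\big((c+T)^2-c^2\big)=(2b+1)\Big(\sum_{k\ge b+2}c_k^2+2Z\Big).
\]
Since $(k-b-1)c_k\le c_{b+1}+\dots+c_{k-1}$, the later columns lose
\[
\sum_{k\ge b+2}(2k-1)c_k^2\le(2b+1)\sum_{k\ge b+2}c_k^2+2Z.
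\]
So $W$ increases, a contradiction.

Assume next that $T\ge\delta$, where $\delta=a-c$.
Move $\delta$ ones to column $b+1$, taking them from the last columns.
We do this so that some columns are emptied and at most one further column is shortened.
The result is again a step matrix, and column $b+1$ gains
\[
(2b+1)(a^2-c^2)=(2b+1)(a+c)\delta .
\]
If column $k$ gives up $z>0$ ones, then by \eqref{eq-area} it loses
\[
(2k-1)z(2c_k-z)\le2ab\Big(z+z\Big(1-\frac z{c_k}\Big)\Big).
\]
The term $z(1-z/c_k)$ vanishes for an emptied column.
For the shortened column we have $c_k\le c$ and $z\le\delta$, so
\[
z\Big(1-\frac z{c_k}\Big)\le z\Big(1-\frac zc\Big)\le\frac{zc}{c+z}\le\frac{\delta c}{c+\delta}=\frac{\delta c}a .
\]
The total loss is therefore at most $2ab(\delta+\delta c/a)=2b(a+c)\delta$.
This is less than the gain, again a contradiction.
\end{proof}

\begin{claim}\label{clm-3.3}
$M^*$ is equivalent to $R_{m,a}$ or to $R_{m,b}$.
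\end{claim}

\begin{proof}
Let row $a+1$ contain $x$ ones, and let column $b+1$ contain $y$ ones.
By the choice of the block, $x<b$ and $y<a$.
By Claim~\ref{clm-3.2} and \eqref{eq-W},
\[
W(M^*)=a^2b^2+(2a+1)x^2+(2b+1)y^2 .
\]
Suppose that $x,y\ge1$. Then both $(x+1,y-1)$ and $(x-1,y+1)$ describe step matrices of the same size with $m$ ones,
and the same formula holds for them.
By strict convexity, one of them has a larger value of $W$.
Hence $x=0$ or $y=0$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm-1}.

\begin{proof}[Proof of Corollary~\ref{cor-1}]
The formula is Theorem~\ref{thm-1} with $p=q=n$.

For the upper bound, choose $a'\le a\le n$ with $|m-aa'|=\Delta$.
If $m>an$, then the choice of $aa'$ forces $a'=a=n$, contrary to $m\le n^2$. So $a$ is admissible.
With the notation \eqref{eq-div}, we have $g(a)\le m\min\{j,a-j\}\le m\Delta$.
Hence $\psi_n(m)\le\sqrt m+\sqrt\Delta$.

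For the lower bound, assume that $\Delta>0$ and let $a$ be optimal.
Then $j>0$ and $b+1\le n$, so $\min\{j,a-j\}\ge\Delta$.
Also $3b\max\{j,a-j\}\ge ab+j=m$. Thus $g(a)\ge m\Delta/3$.
Since $R_{m,a}$ has rank two, $\psi_n(m)\le\sqrt{2m}$. Therefore
\[
\psi_n(m)-\sqrt m=\frac{2\sqrt{g(a)}}{\psi_n(m)+\sqrt m}\ge\frac{2\sqrt\Delta}{\sqrt3\,(1+\sqrt2)}>\frac25\sqrt\Delta .\qedhere
\]
\end{proof}

\begin{rem}
The same matrices minimize $\sum_i\sigma_i^r$ for $0<r<2$ and maximize it for $2<r\le4$.
The case $r=4$ was proved above.
For the other cases, note that $\prod_i(1+\sigma_i^2u)\ge1+mu+g^*u^2$ for all $u>0$, with equality for the extremal matrices.
Up to a positive constant, $\sigma^r$ equals $\int_0^\infty\log(1+\sigma^2u)\,u^{-1-r/2}\,du$ when $0<r<2$,
and $\int_0^\infty\big(\sigma^2u-\log(1+\sigma^2u)\big)u^{-1-r/2}\,du$ when $2<r<4$.
Summing over the singular values gives the assertion.
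\end{rem}


\section{Proof of Theorem \ref{thm-2}}\label{sec-4}

We first prove (i). Call an integer $m\le n^2/4$ \emph{typical} if the following conditions hold, where $d=d(n,m)$.
\begin{enumerate}
\item[(T1)] $m\ge n^2/\log n$ and $36\le d\le\log^3n$.
\item[(T2)] If $A,B\ge1$ satisfy $A+B\le n+d$ and $|m-AB|\le d$, then $A+B\le n$ and $|A-B|\ge\sqrt n$.
\end{enumerate}
By Lemma~\ref{lem-table}, only $O(n^2/(\log n)^{0.08})$ integers have $d\le35$.
Lemma~\ref{lem-sieve}, with $\tau=(\log n)^{-1/2}$ and $h=\lfloor\log^3n\rfloor$,
shows that only $O(n^2/\log n)$ integers $m\le n^2/4$ have $d>\log^3n$.
When $d\le\log^3n$, there are $\Ot(n^{3/2})$ pairs $(A,B)$ that can violate (T2), and each does so for $\Ot(1)$ values of $m$.
Hence all but $O(n^2/(\log n)^{0.08})$ integers $m\le n^2/4$ are typical.

Fix a typical $m$, and let $G^*$ have minimum energy among the graphs with $n$ vertices and $m$ edges.
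From now on, the notation of Section~\ref{sec-2} refers to $G^*$.
Choose $A_0,B_0$ with $A_0+B_0\le n$ and $|m-A_0B_0|=d$.
Then $A_0\ge(m-d)/n>d$, so $H_{m,A_0}$ has at most $n$ vertices.
By \eqref{eq-H}, we get $\Phi(G^*)\le dm$.

It follows from \eqref{eq-2} that $e_2^\pm=\Ot(n)$ and $\mu^2=m+\Ot(n)$.
By Newton's inequalities, $e_3^\pm\le(e_2^\pm)^2/\mu$ and $e_4^\pm\le(e_2^\pm)^3/\mu^2$, so these numbers are also $\Ot(n)$.
Now \eqref{eq-3} gives $t=\Ot(n^2)$ and $e_2^--e_2^+=2t/\mu+\Ot(1)$. Thus
\[
\Phi(G^*)=e_2^+e_2^-+\tfrac14(e_2^--e_2^+)^2=e_2^+e_2^-+t^2/m+\Ot(n).
\]
Combining this with \eqref{eq-5} and with \eqref{eq-4}, respectively, we obtain
\begin{align}
N+t^2/m&\le dm+\Ot(n),\label{eq-a}\\
N-3k_4+t^2/m+\mu(e_3^++e_3^-)&\le dm+\Ot(n).\label{eq-b}
\end{align}

For an edge $uv$, let $U$ be the neighborhood of $v$ and let $V$ be the neighborhood of $u$, with indicator vectors $\bu$ and $\bv$.
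Put $C=U\cap V$ and $c=|C|$.
Write the adjacency matrix of $G^*$ as
\[
\bu\bv^T+\bv\bu^T+D .
\]
Rows $u$ and $v$ of $D$ vanish, and the rest of $D$ is the Schur complement of the block indexed by $\{u,v\}$.
The diagonal of $D$ is $-2$ on $C$ and $0$ elsewhere.
For distinct $x,y\in C$, the entry $D_{xy}$ is $-1$ if $xy$ is an edge, and $-2$ otherwise.
All other entries lie in $\{0,\pm1\}$.

Call a pair $\{x,y\}\not\subseteq C$ a \emph{defect} if $D_{xy}\ne0$.
Let $r^+$ and $r^-$ be the numbers of defects with $D_{xy}=1$ and $D_{xy}=-1$, and put $r=r^++r^-$.
For a defect, Lemma~\ref{lem-schur} shows that $\{u,v,x,y\}$ has determinant $D_{xy}^2-D_{xx}D_{yy}=1$.
A $4$-set of determinant $1$ spans at most four edges.
So the sum of $r+c$ over all edges $uv$ is at most $4N+3t=\Ot(m)$.
We fix an edge $uv$ with $r+c=\Ot(1)$, labeled so that $A=|U|$ is at most $B=|V|$.

\begin{claim}\label{clm-4.1}
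We have $A+B\le n$, $B-A\ge\sqrt n$, and $m=AB+\varepsilon d$ with $\varepsilon\in\{1,-1\}$.
The matrix $\varepsilon D$ is nonnegative, the set $C$ is independent, and $c=0$ if $\varepsilon=1$.
Moreover, $N+t^2/m\ge dm-\Ot(n)$.
\end{claim}

\begin{proof}
Let $e(C)$ be the number of edges inside $C$. Summing the entries of $D$ gives
\begin{equation}\label{eq-count}
m-AB=r^+-r^--\big(c^2-e(C)\big).
\end{equation}
In particular, $AB=m+\Ot(1)$, and so $1/A=\Ot(1/n)$.

At most $2r+c$ rows of $D$ are nonzero.
A vertex $u'\in U$ with a zero row has the same neighborhood as $u$,
and a vertex $v'\in V$ with a zero row has the same neighborhood as $v$.
There are $m-\Ot(n)$ such pairs $(u',v')$.
Each of them forms a $4$-set of determinant $1$ with each defect, and a triangle with each vertex of $C$.
All these sets are distinct. Hence $N\ge rm-\Ot(n)$ and $t\ge cm-\Ot(n)$, which give
\[
N+t^2/m\ge(r+c^2)m-\Ot(n).
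\]
By \eqref{eq-a} and integrality, $r+c^2\le d$.

Now $A+B\le n+c\le n+d$, and \eqref{eq-count} yields $|m-AB|\le r+c^2-e(C)\le d$.
By (T2), we have $A+B\le n$ and $B-A\ge\sqrt n$.
The definition of $d$ then forces $|m-AB|=d$.
So $r+c^2=d$ and $e(C)=0$, and there is no cancellation in \eqref{eq-count}.
That is, either $r^-=c=0$ or $r^+=0$. The claim follows.
\end{proof}

\begin{claim}\label{clm-4.2}
$D$ has at most one positive and at most one negative eigenvalue.
\end{claim}

\begin{proof}
If $\varepsilon=-1$, then all edges lie in $U\cup V$, and the sets $U\setminus C$, $V\setminus C$ and $C$ are independent. So $k_4=0$.
If $\varepsilon=1$, then $G^*$ is a bipartite graph with $d$ added edges, and every $K_4$ has at least three vertices on added edges.
In both cases $k_4=\Ot(n)$.
Hence \eqref{eq-b} and Claim~\ref{clm-4.1} give $e_3^++e_3^-=\Ot(1)$.

The vertices $u'$ and $v'$ above induce a complete bipartite graph with $m-\Ot(n)$ edges.
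By Lemma~\ref{lem-int}, both $\rho_1$ and $-\rho_n$ are at least $\frac12\sqrt m$.
If $\rho_3>0$, then $\rho_3^2\le e_3^+/\rho_1=o(1)$.
Similarly, if $\rho_{n-2}<0$, then $\rho_{n-2}^2=o(1)$.
The nonzero eigenvalues of graphs with at most six vertices are bounded away from zero.
So by Lemma~\ref{lem-int}, no induced subgraph of $G^*$ with at most six vertices has three positive or three negative eigenvalues.

Every nonzero symmetric matrix has a nonsingular principal submatrix of order one or two.
Apply this to successive Schur complements, starting from $\{u,v\}$.
We enlarge a nonsingular principal submatrix of the adjacency matrix by one or two vertices at a time, until its Schur complement vanishes.
By the previous paragraph, its order is never five or six. So the process stops at order at most four.
By Lemma~\ref{lem-schur}, $G^*$ has at most two eigenvalues of each sign.
The block $\{u,v\}$ accounts for one of each sign, and the claim follows.
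\end{proof}

\begin{claim}\label{clm-4.3}
There are sets $X,Y$ with $X\cap Y=C$ and $|X||Y|=d$ whose indicator vectors satisfy $\varepsilon D=\bx\by^T+\by\bx^T$.
\end{claim}

\begin{proof}
If $c=0$, then $\varepsilon D$ is the adjacency matrix of a graph of rank two.
Such a graph is complete bipartite apart from isolated vertices, and we take its parts as $X$ and $Y$.

If $c>0$, then $\varepsilon=-1$. Let $\bz$ be the column of $-D$ at a vertex of $C$.
Its entries equal $2$ on $C$ and lie in $\{0,1\}$ elsewhere.
By Lemma~\ref{lem-schur} and Claim~\ref{clm-4.2}, we have $-D=\frac12\bz\bz^T-\frac12\bw\bw^T$ for some real vector $\bw$.
Comparing diagonals gives $w_i=0$ on $C$ and $w_i=\pm z_i$ elsewhere.
So $\bx=\frac12(\bz+\bw)$ and $\by=\frac12(\bz-\bw)$ are indicator vectors of sets that intersect in $C$,
and $-D=\bx\by^T+\by\bx^T$.

In both cases, summing the entries gives $|X||Y|=d$.
\end{proof}

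\begin{claim}\label{clm-4.4}
Apart from isolated vertices, $G^*\cong H_{m,A}$.
\end{claim}

\begin{proof}
Lemma~\ref{lem-exp} applies to $G^*$. We use its notation, with $s\le\ell$.

Put $c_0=\frac12(1-\varepsilon)$.
The graph $H_{m,A}$ also has the form of Lemma~\ref{lem-exp}, with the same $A$, $B$, $d$ and $\varepsilon$.
It is precisely the case in which $s=1$, $c=c_0$ and $X\cup Y\subseteq U$.
Indeed, the star is centered at the vertex of $Y$; its set of leaves is $X$ if $\varepsilon=1$, and $U\setminus X$ if $\varepsilon=-1$.
Let $K_0$ be the value of $K$ for this graph, so that $AK_0\ge d^2+d$.
Since $H_{m,A}$ has at most $n$ vertices, the minimality of $G^*$ gives
\begin{equation}\label{eq-K}
K\ge K_0-\Ot(n^{-2}).
\end{equation}

We have $x_1,x_2\le\ell$ and $x_1+x_2\le\ell+c$, so $x_1^2+x_2^2\le\ell^2+c^2$.
In the same way, $y_1^2+y_2^2\le s^2+c^2$.
Suppose that $s\ge2$. Using $A\le B$ and $c\le s$, we get
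\[
AK\le\frac{d^2}s+s^3+2ds+2s^2\sqrt d .
\]
The right side is convex in $s$ on $[2,\sqrt d]$.
Its values at the endpoints are $\frac12d^2+4d+8\sqrt d+8$ and $6d^{3/2}$.
Both are at most $d^2$, because $d\ge36$.
Thus $K\le K_0-d/A$, contrary to \eqref{eq-K}.

Hence $s=1$, $\ell=d$ and $c\le c_0$.
Put $\gamma=1/A-1/B$. By Claim~\ref{clm-4.1}, $\gamma\ge n^{-3/2}$. We have
\[
K\le\frac{d^2+c^2}B+\gamma x_1^2+d\Big(\frac{1+c^2}B+\gamma y_1^2\Big)+2c^2\sqrt{\frac d{AB}} .
\]
The right side equals $K_0$ when $(c,x_1,y_1)=(c_0,d,1)$.
In every other case it is at most $K_0-\min\{\gamma,1/B\}$, contrary to \eqref{eq-K}.
So $c=c_0$ and $X\cup Y\subseteq U$, as required.
\end{proof}

Since $B-A\ge\sqrt n$, we have $A\le\sqrt m$.
Lemma~\ref{lem-exp} gives $\Phi(G^*)=dm+\Ot(n)$, and so
\[
\E(G^*)=2\sqrt{m+2\sqrt{\Phi(G^*)}}=2\sqrt m+2\sqrt d+\Ot(1/n).
\]
This proves (i). Part (ii) follows from the next two claims.

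\begin{claim}\label{clm-4.5}
There are $\Omega(n^2/\log n)$ numbers $P\in\PP_{n+1}$ such that $0.24n^2\le P\le0.246n^2$ and $[P-9,P-1]\cap\PP_{n+1}=\emptyset$.
\end{claim}

\begin{proof}
Consider the integers $m_0\in[0.24n^2,0.245n^2]$.
Apply Lemma~\ref{lem-sieve} with $\tau=\frac1{20}$ and $h=\lceil C_0\log n\rceil$, where $C_0$ is a large constant.
For all but $n^2/1000$ of these integers, $[m_0,m_0+h)$ meets $\PP_n\subseteq\PP_{n+1}$.
By Lemma~\ref{lem-table}, $[m_0,m_0+8]$ meets $\PP_{n+1}$ for only $o(n^2)$ of them.
So for $\Omega(n^2)$ integers $m_0$, the least element $P\ge m_0$ of $\PP_{n+1}$ satisfies $m_0+9\le P<m_0+h$.
Each such $P$ has the required properties and arises from at most $h$ values of $m_0$.
\end{proof}

\begin{claim}\label{clm-4.6}
Let $P=AB$ be as in Claim~\ref{clm-4.5}, where $A+B\le n+1$, and let $m=P-4$.
Then $K_{2,A-2,B-2}$ has smaller energy than every $H_{m,a}$ with at most $n$ vertices.
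\end{claim}

\begin{proof}
If two positive numbers have sum at most $n+1$ and product at least $m$, then both are at least $(0.4-o(1))n>0.8\sqrt P$.
The graph $K_{2,A-2,B-2}$ has $m$ edges and fewer than $n$ vertices.
It has the form of Lemma~\ref{lem-exp} with $\varepsilon=-1$ and $X=Y=U\cap V$ of size two.
Here $K=16/A+16/B+16/\sqrt P\ge48/\sqrt P$, so
\begin{equation}\label{eq-tri}
\Phi(K_{2,A-2,B-2})\le4P-48\sqrt P+\Ot(1).
\end{equation}

Now let $m=ab+j$ as in \eqref{eq-div}, with $a+b\le n$.
Both $ab$ and $a(b+1)$ lie in $\PP_{n+1}$, so $j\ge6$ and $a-j\ge4$.
Also $a$ and $b+1$ exceed $0.8\sqrt P$.

If $a-j\ge6$, then \eqref{eq-H} gives $\Phi(H_{m,a})\ge5(a-6)b=(5-o(1))P$.
If $a-j=5$, then \eqref{eq-H} gives first $\mu^2=m+O(n)$ and then $\Phi(H_{m,a})=(5-o(1))P$.
If $a-j=4$, then $P=a(b+1)$, and Lemma~\ref{lem-exp} applies with
\[
K=\frac{20}a+\frac5{b+1}+\frac4{\sqrt P}<\frac{36}{\sqrt P}.
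\]
Thus $\Phi(H_{m,a})\ge4P-36\sqrt P-\Ot(1)$.
In each case $\Phi(H_{m,a})$ exceeds the bound in \eqref{eq-tri}.
\end{proof}

This completes the proof of Theorem~\ref{thm-2}.

\begin{rem}
An explicit instance of (ii) is $n=47$, $m=536$.
The graph $K_{2,18,25}$ has $\kappa=0$ and $t=900$, so \eqref{eq-6} gives $600<\mu^2<610$ and $\Phi<1350$.
The graph $H_{536,a}$ has at most $47$ vertices exactly when $18\le a\le30$.
For $a\in\{18,20,27,30\}$ we have $\kappa\ge1218$ and $t\ge406$, and for the other values we have $\kappa\ge1568$.
In all cases $\kappa+t^2/610>1350$.
By \eqref{eq-6}, each of these graphs has larger energy than $K_{2,18,25}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFP} A. Bhattacharya, S. Friedland, U.N. Peled, On the first eigenvalue of bipartite graphs, \emph{Electron. J. Combin.} 15 (2008) R144.

\bibitem{BH} R.A. Brualdi, A.J. Hoffman, On the spectral radius of $(0,1)$-matrices, \emph{Linear Algebra Appl.} 65 (1985) 133--146.

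\bibitem{CCGH} G. Caporossi, D. Cvetkovi\'c, I. Gutman, P. Hansen, Variable neighborhood search for extremal graphs. 2. Finding graphs with extremal energy, \emph{J. Chem. Inf. Comput. Sci.} 39 (1999) 984--996.

\bibitem{Erd} P. Erd\H{o}s, An asymptotic inequality in the theory of numbers (in Russian), \emph{Vestnik Leningrad. Univ.} 15 (1960) 41--49.

\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008) 367--433.

\bibitem{Gut} I. Gutman, The energy of a graph, \emph{Ber. Math.-Statist. Sekt. Forschungszentrum Graz} 103 (1978) 1--22.

\bibitem{HJ} R.A. Horn, C.R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KM} J.H. Koolen, V. Moulton, Maximal energy graphs, \emph{Adv. in Appl. Math.} 26 (2001) 47--52.

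\bibitem{KP} H. Kumar, S. Pragada, Energy and independence number, arXiv:2607.19817, 2026.

\bibitem{Moj} S.A. Mojallal, Rank-average degree bound for graph energy, arXiv:2608.22139, 2026.

\bibitem{Nik} V. Nikiforov, Beyond graph energy: norms of graphs and matrices, \emph{Linear Algebra Appl.} 506 (2016) 82--138.

\bibitem{NA} V. Nikiforov, N. Agudelo, On the minimum trace norm of $(0,1)$-matrices, arXiv:1703.00859, 2017.

\bibitem{NZ} B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, \emph{European J. Combin.} 110 (2023) 103685.

\bibitem{ZZ} Y. Zhang, M. Zhai, A spectral threshold for triangle counting, arXiv:2606.08163, 2026.

\end{thebibliography}

\end{document}
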